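\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\BA}{\mathbf{Bad}}
\newcommand{\vre}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}

\title[A segment of weights]{Vectors badly approximable for a whole segment of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the field of Laurent series with coefficients in a finite field of odd order, and in every odd dimension $m\ge3$, we write down vectors which are badly approximable, with one and the same constant, for all weights in a segment joining the center of the simplex of weights to its boundary. Equivalently, the analogue of Littlewood's Conjecture for a product of two nested norms is false over these fields. We prove the same for systems of linear forms.
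\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\|\cdot\|$ be the distance to the nearest integer vector in the supremum norm. By a {\sl weight\/} we mean a vector $\vr=(r_1,\dots,r_m)$ with $r_i\ge0$ and $\sum r_i=1$. For $0<c<1$, denote by $\BA(\vr,c)$ the set of $\x\in\R^m$ for which the system
\begin{equation}\label{eq:bad}
\|qx_i\|<\big(c/|q|\big)^{r_i},\qquad i=1,\dots,m,
\end{equation}
has no nonzero integer solution $q$. The union $\BA(\vr)$ of these sets over all $c$ is the set of {\sl $\vr$-badly approximable\/} vectors. It has full Hausdorff dimension \cite{PV,KTV}, and Kleinbock and Weiss \cite{KW} proved that it is winning for a variant of Schmidt's game. Their game depends on $\vr$, and their paper ends with the question, due to Schmidt \cite{S}, of whether one vector can be badly approximable for several weights.

For countably many weights the answer is now known to be yes. After the work of Badziahin, Pollington and Velani \cite{BPV}, An \cite{An} and Beresnevich \cite{B}, the sets $\BA(\vr)$ were shown to be hyperplane absolute winning by Beresnevich, Nesharim and Yang \cite{BNY}, and Wu \cite{W} extended this to matrices. See \cite{KN} for weights which vary with $q$. In all these results the constant $c$ is allowed to depend on the weight, and the arguments do not apply to uncountable families.

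Schmidt's motivation lies at the other extreme. A vector belongs to $\BA(\vr,c)$ for {\it every\/} weight $\vr$ if and only if
\begin{equation}\label{eq:littlewood}
|q|\cdot\|qx_1\|\cdots\|qx_m\|\ge c\qquad\text{for all }q\ne0,
\end{equation}
and Littlewood's Conjecture says that for $m\ge2$ there are no such vectors. It is natural to ask whether bad approximability is already impossible along a segment of weights.

All of this makes sense with $\R$ and $\Z$ replaced by $K=\F((t^{-1}))$ and $\F[t]$, where $\F$ is a field and $|y|=e^{\deg_t y}$. For infinite $\F$, Davenport and Lewis \cite{DL} constructed vectors satisfying \eqref{eq:littlewood}. For finite $\F$, when $K$ is locally compact like $\R$, the problem is open \cite{AB,H}. In this paper we show that, for finite $\F$ of odd order, bad approximability can hold uniformly along a segment running from the equal weights $\vm=(1/m,\dots,1/m)$ all the way to the boundary of the simplex.

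From now on $\F$ is a finite field of odd order, and $h\ge2$ is the largest power of $2$ dividing $\#\F-1$. To a sequence $\vre=(\vre_j)_{j\ge0}$ of nonzero elements of $\F$ we attach the power series
\begin{equation}\label{eq:f}
f_\vre(z)=\sum_{j=0}^\infty\frac{\vre_j\,z^{2^j}}{1+z^{h2^j}}\,.
\end{equation}

\begin{thm}\label{thm:main}
Let $d\ge2$ and $m=2d-1$. Let $z\in K$ be the root of $z^d-tz+1=0$ with $|z|<1$, let $f=f_\vre(z)$, and put
$$
\x=(f,\,zf,\dots,z^{d-1}f,\,z,\dots,z^{d-1})\in K^m,\qquad \x'=(z,\dots,z^{d-1}).
$$
Then, with $c=e^{-2hm}$, for every nonzero $q\in\F[t]$ one has
\begin{equation}\label{eq:nested}
|q|\cdot\|q\x\|^{d}\cdot\|q\x'\|^{d-1}\ge c\,.
\end{equation}
Consequently $\x\in\BA(\vr,c)$ for every weight of the form
$$
\vr=(\underbrace{r,\dots,r}_{d},\underbrace{r',\dots,r'}_{d-1}),\qquad 0\le r\le r'.
$$
\end{thm}

For example, when $\#\F\equiv3\pmod4$ we get a continuum of explicit triples with
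$$
|q|\cdot\max\big(\|qx_1\|,\|qx_2\|,\|qx_3\|\big)^2\cdot\|qx_3\|\ge e^{-12}\qquad\text{for all }q\ne0,
$$
and each of them lies in $\BA(\vr,e^{-12})$ for all $\vr$ between $(\frac13,\frac13,\frac13)$ and $(0,0,1)$. As in Littlewood's problem, the weighted Dirichlet theorem shows that the constant in \eqref{eq:nested} cannot be replaced by a function of $q$ tending to infinity. We have not found in the literature an earlier example of a vector over $\R$ or $K$ which is badly approximable for uncountably many weights. Theorem \ref{thm:matrices} below extends the result to $m\times n$ matrices with $m>n$ and $m\equiv n\pmod 2$.

The proof is short, and its arithmetic input comes from work on a different problem, the $t$-adic Littlewood Conjecture of de Mathan and Teuli\'e \cite{MT}. That conjecture concerns a single series and two places of a function field. It was disproved in characteristic $3$ by Adiceam, Nesharim and Lunnon \cite{ANL} and, after further cases were settled in \cite{GR,AdB}, in every odd characteristic by Lai and Sprang \cite{LS}. In \S\ref{sec:descent} we give a self-contained version of the descent of Lai and Sprang; the idea of that section is theirs. The new step is in \S\ref{sec:places}, where a change of variable puts both places above $t=\infty$ and turns the second one into a varying weight. The proof is completed in \S\ref{sec:proof}.

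This falls short of Littlewood's Conjecture itself, which remains open over both $\R$ and $K$, and we do not construct real vectors satisfying \eqref{eq:nested}. In \S\ref{sec:remarks} we discuss these limitations and show that a real vector of this kind could not have a recurrent trajectory.

\section{A quadratic descent}\label{sec:descent}

\subsection{Notation}
In this section $z$ is an indeterminate and $R=\F[z,z^{-1}]$. For $y\in\F((z))$ we let $\ord y$ be the smallest exponent of $z$ occurring in $y$, and for $y\in R$ we let $\deg y$ be the largest one, with $\ord0=+\infty$ and $\deg0=-\infty$. Degrees in $t$ will always be written $\deg_t$. A bar denotes the automorphism $z\mapsto-z$. Put
$$
\Phi=1+z^h,\qquad\Psi=1-z^h.
$$
Both polynomials are even. If $\vre'=(\vre_{j+1})_{j\ge0}$ is the shifted sequence, then
\begin{equation}\label{eq:functional}
f_\vre(z)=f_{\vre'}(z^2)+\frac{\vre_0z}{\Phi}\,,\qquad\text{and hence}\qquad f_\vre-\bar f_\vre=\frac{2\vre_0z}{\Phi}\,.
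\end{equation}
The coefficient of $z^{2^j}$ in $f_\vre$ is $\vre_j$, so different sequences give different series.

\begin{lem}\label{lem:inert}
If $C\in R$ and $\Phi$ divides $z\Psi C\bar C$ in $R$, then $\Phi$ divides $C$.
\end{lem}

\begin{proof}
We have $\Phi=\prod(z^2-\zeta)$, where $\zeta$ runs over the $h/2$ elements of order $h$ in $\F^\times$. None of these is a square, since $\F^\times$ has no element of order $2h$. Thus the factors $z^2-\zeta$ are distinct primes of $R$. They do not divide $z\Psi$, because $\Phi+\Psi=2$. So each of them divides $C$ or $\bar C$ and, being even, divides both.
\end{proof}

\subsection{The descent}

\begin{prop}[cf.\ {\cite[Proposition 2.3]{LS}}]\label{prop:descent}
Let $A,B\in R$, where $B$ is a nonzero multiple of $\Psi$. Then for every $\vre$,
\begin{equation}\label{eq:descent}
\ord(Bf_\vre-A)+\ord B\le\deg B+\max(\deg A,\deg B).
\end{equation}
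\end{prop}

\begin{proof}
Suppose not. Among all triples $(\vre,A,B)$ which satisfy the hypothesis and violate \eqref{eq:descent}, choose one for which $\deg B-\ord B$ is minimal. This number is at least $h$, so it is positive. Multiplying $A$ and $B$ by $z$ adds $2$ to both sides of \eqref{eq:descent}, so we may assume that the even part of $B$ is nonzero. Write
$$
B=\Psi C,\qquad E=Bf_\vre-A,\qquad M=\max(\deg A,\deg B).
$$
Our assumption is that
\begin{equation}\label{eq:violation}
\ord E+\ord B>\deg B+M.
\end{equation}

Let $D=\Phi\cdot(\bar CE-C\bar E)$. By \eqref{eq:functional},
$$
D=2\vre_0z\Psi C\bar C-\Phi\cdot(A\bar C-\bar AC)\in R.
$$
Since $\deg B=h+\deg C$, the first term on the right has degree $\deg B+1+\deg C\le2\deg B$, and the second has degree at most $\deg B+\deg A$. Thus $\deg D\le\deg B+M$. On the other hand, $\ord C=\ord B$, so the definition of $D$ gives $\ord D\ge\ord E+\ord B$. In view of \eqref{eq:violation}, $D=0$. Hence $\Phi$ divides $z\Psi C\bar C$, and by Lemma \ref{lem:inert} it divides $C$. We conclude that $B$ is a multiple of $\Phi\Psi=\Psi(z^2)$.

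In particular $A'=A-\vre_0zB/\Phi$ belongs to $R$. It satisfies $\deg A'\le M$, and by \eqref{eq:functional},
$$
E=B\,f_{\vre'}(z^2)-A'.
$$
Write the even parts of $A'$ and $B$ as $A_1(z^2)$ and $B_1(z^2)$. Then $B_1$ is a nonzero multiple of $\Psi$, and the even part of $E$ is $E_1(z^2)$, where $E_1=B_1f_{\vre'}-A_1$. Passing to the even part cannot decrease $\ord$ or increase $\deg$. Therefore
\begin{align*}
2(\ord E_1+\ord B_1)&\ge\ord E+\ord B\\
&>\deg B+M\ge2\big(\deg B_1+\max(\deg A_1,\deg B_1)\big).
\end{align*}
So $(\vre',A_1,B_1)$ also violates \eqref{eq:descent}, while
$$
\deg B_1-\ord B_1\le\tfrac12(\deg B-\ord B).
$$
This contradicts minimality.
\end{proof}

Applying the proposition to $\Psi A$ and $\Psi B$ removes the divisibility assumption:

\begin{cor}\label{cor:gap}
For every $\vre$ and all $A,B\in R$ with $B\ne0$,
\begin{equation}\label{eq:gap}
\ord(Bf_\vre-A)\le(\deg B-\ord B)+\max(\deg A,\deg B)+2h.
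\end{equation}
\end{cor}

\section{From two places to two weights}\label{sec:places}

\subsection{The matrices}\label{sec:matrices}
Fix integers $m>n\ge1$ of the same parity, and let
$$
\ell=\frac{m-n}2,\qquad d=\frac{m+n}2,\qquad\text{so that}\quad d=n+\ell,\quad m=d+\ell.
$$
We regard $K$ as a subfield of $L=\F((z))$ by setting
\begin{equation}\label{eq:t}
t=z^{-n}+z^{\ell}.
\end{equation}
A nonzero $y\in K$ then has $\ord y=-n\deg_ty$. It follows that $1,z,\dots,z^{n-1}$ is a basis of $L$ over $K$, and that
\begin{equation}\label{eq:ord}
\ord\Big(\sum_{j=1}^{n}y_jz^{j-1}\Big)=\min_{1\le j\le n}\,(j-1-n\deg_ty_j),\qquad y_j\in K.
\end{equation}
We use this basis to identify $L$ with $K^n$. Fix $\vre$, write $f=f_\vre$, and let $Y\in M_{m,n}(K)$ be the matrix whose rows $Y_1,\dots,Y_m$ are
\begin{equation}\label{eq:Y}
f,\ zf,\ \dots,\ z^{d-1}f,\quad z^n,\ z^{n+1},\ \dots,\ z^{d-1}.
\end{equation}
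Denote by $Y'$ the matrix formed by the last $\ell$ rows. All the elements \eqref{eq:Y} lie in $\F[[z]]$, so by \eqref{eq:ord} the entries of $Y$ have absolute value at most $1$. When $n=1$ we have $L=K$, relation \eqref{eq:t} reads $z^d-tz+1=0$, and $Y,Y'$ are the vectors $\x,\x'$ of Theorem \ref{thm:main}.

The next lemma compares degrees in $t$ with degrees in $z$.

\begin{lem}\label{lem:degrees}
Let $P=\sum_{i=1}^dp_i\,z^{i-1}$, where $p_1,\dots,p_d\in\F[t]$ are not all zero and $\deg_tp_i<a$. Then $P$ is a nonzero element of $R$, and
$$
\deg P\le\ell a+n-1,\qquad\deg P-\ord P\le da-1.
$$
\end{lem}

\begin{proof}
The rational function $t=(1+z^d)/z^n$ has degree $d$, so $z$ has degree $d$ over $\F(t)$, and $P\ne0$. By \eqref{eq:t},
$$
\deg P\le\ell(a-1)+d-1=\ell a+n-1\quad\text{and}\quad\ord P\ge-n(a-1).
$$
Subtracting gives the second bound.
\end{proof}

\subsection{An estimate for the transposed system}
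For integers $0\le a\le b$ let
$$
W(a,b)=\big\{\vw\in\F[t]^m:\ \deg_tw_i<a\text{ for }i\le d,\ \ \deg_tw_i<b\text{ for }i>d\big\}.
$$
This is a vector space over $\F$ of dimension $da+\ell b$. The two summands $da$ and $\ell b$ will correspond to the two terms on the right hand side of \eqref{eq:gap}.

\begin{prop}\label{prop:dual}
Let $0\le a\le b$ and $s$ be integers with
\begin{equation}\label{eq:s}
ns\ge da+\ell b+2h-1.
\end{equation}
Then $\|Y^T\vw\|\ge e^{-s}$ for every nonzero $\vw\in W(a,b)$.
\end{prop}

\begin{proof}
Suppose that $\vw\in W(a,b)$ is nonzero and $\|Y^T\vw\|<e^{-s}$. Let $\vv\in\F[t]^n$ be the polynomial part of $Y^T\vw$. Since the entries of $Y$ have absolute value at most $1$ and $a\le b$, we have $\deg_tv_j<b$ for all $j$. Under the identification of $K^n$ with $L$, the vector $Y^T\vw-\vv$ is $Bf-A$, where
$$
B=\sum_{i=1}^dw_iz^{i-1},\qquad A=\sum_{j=1}^nv_jz^{j-1}-\sum_{i=1}^{\ell}w_{d+i}\,z^{n+i-1}.
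$$
Each coordinate of this vector has degree at most $-s-1$ in $t$, so by \eqref{eq:ord} and \eqref{eq:s},
\begin{equation}\label{eq:lower}
\ord(Bf-A)\ge n(s+1)\ge da+\ell b+n+2h-1.
\end{equation}

If $w_1=\dots=w_d=0$, then $B=0$ and some $w_{d+i}$ is nonzero. By Lemma \ref{lem:degrees}, $A\ne0$ and $\ord A\le\deg A\le\ell b+n-1$, contradicting \eqref{eq:lower}.

Otherwise the same lemma gives
$$
B\ne0,\qquad\deg B-\ord B\le da-1,\qquad\max(\deg A,\deg B)\le\ell b+n-1,
$$
where we have again used $a\le b$. Corollary \ref{cor:gap} now yields
$$
\ord(Bf-A)\le da+\ell b+n+2h-2,
$$
which also contradicts \eqref{eq:lower}.
\end{proof}

\section{$Y$ is badly approximable along a segment}\label{sec:proof}

For $m\times n$ matrices we define $\BA(\vr,c)$ as before, with \eqref{eq:bad} replaced by
\begin{equation}\label{eq:badmatrix}
\|Y_i\vq\|<\big(c/|\vq|^n\big)^{r_i},\qquad i=1,\dots,m.
\end{equation}
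Here $\vq\in\F[t]^n$ is nonzero and $|\vq|=\max_j|q_j|$. Theorem \ref{thm:main} is the case $n=1$ of the following statement.

\begin{thm}\label{thm:matrices}
Let $Y$ and $Y'$ be as in \S\ref{sec:matrices}, and put
$$
J=2h+n-2,\qquad\kappa=m(J+1)+nJ-(2h-1),\qquad c=e^{-\kappa}.
$$
Then for every nonzero $\vq\in\F[t]^n$,
\begin{equation}\label{eq:nestedmatrix}
|\vq|^n\cdot\|Y\vq\|^d\cdot\|Y'\vq\|^{\ell}\ge c\,.
\end{equation}
Consequently $Y\in\BA(\vr,c)$ for every weight $\vr$ whose first $d$ coordinates equal $r$ and whose last $\ell$ coordinates equal $r'$, where $0\le r\le r'$.
\end{thm}

To pass from $Y^T$ to $Y$ we count dimensions. This is a form of the usual transference principle which remains uniform up to the boundary of the simplex.

\begin{lem}\label{lem:kernel}
Let $0\le a\le b$ be integers and let $s$ be the least integer satisfying \eqref{eq:s}. Then the vectors $\vq\in\F[t]^n$ with
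\begin{equation}\label{eq:kernel}
|\vq|<e^s,\qquad\|Y\vq\|<e^{-a},\qquad\|Y'\vq\|<e^{-b}
\end{equation}
form a vector space over $\F$ of dimension at most $J$.
\end{lem}

\begin{proof}
Let $Q=\{\vq\in\F[t]^n:|\vq|<e^s\}$, a space of dimension $ns$. Consider the bilinear form on $W(a,b)\times Q$ which sends $(\vw,\vq)$ to the coefficient of $t^{-1}$ in $\vw^TY\vq$. For $y\in K$ and an integer $k\ge0$, one has $\|y\|<e^{-k}$ if and only if the coefficient of $t^{-1}$ in $py$ vanishes for all $p\in\F[t]$ with $\deg_tp<k$.

Hence the left kernel of the form consists of those $\vw$ with $\|Y^T\vw\|<e^{-s}$, and it is trivial by Proposition \ref{prop:dual}. So the form has rank $da+\ell b$. Since $a\le b$, its right kernel is the set of solutions of \eqref{eq:kernel}. The dimension of this kernel is $ns-da-\ell b$, which by minimality of $s$ is at most $(2h-1)+(n-1)=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrices}]
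Let $\vq\ne0$ and $|\vq|=e^\sigma$. Let $1\le\alpha\le\beta$ be any integers such that
$$
\|Y\vq\|\le e^{-\alpha}\quad\text{and}\quad\|Y'\vq\|\le e^{-\beta}.
$$
Put $a=\max(\alpha-J-1,0)$ and $b=\max(\beta-J-1,0)$, and let $s$ be as in Lemma \ref{lem:kernel}. We always have $\|y\|<1$ and $\|t^jy\|\le e^j\|y\|$ for $j\ge0$. Therefore the $J+1$ vectors $\vq,t\vq,\dots,t^J\vq$ satisfy the last two inequalities in \eqref{eq:kernel}. They are linearly independent over $\F$, so by the lemma they cannot all satisfy the first one. This means that $\sigma+J\ge s$, and thus
\begin{align*}
n\sigma&\ge da+\ell b+2h-1-nJ\\
&\ge d\alpha+\ell\beta-m(J+1)+2h-1-nJ=d\alpha+\ell\beta-\kappa.
\end{align*}
In particular $\beta$ cannot be taken arbitrarily large, so $0<\|Y'\vq\|\le\|Y\vq\|<1$. Choosing $\alpha,\beta$ with $\|Y\vq\|=e^{-\alpha}$ and $\|Y'\vq\|=e^{-\beta}$, we obtain \eqref{eq:nestedmatrix}.

Now let $\vr$ be as in the theorem, suppose that $\vq\ne0$ satisfies \eqref{eq:badmatrix}, and put $\delta=c/|\vq|^n<1$. Then $\|Y'\vq\|<\delta^{r'}$ and, since $r\le r'$, also $\|Y\vq\|<\delta^r$. Hence
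$$
\|Y\vq\|^d\,\|Y'\vq\|^\ell<\delta^{dr+\ell r'}=\delta,
$$
contrary to \eqref{eq:nestedmatrix}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Segments and dynamics}
Let us return to real vectors. Put
$$
\tau(\x)=\begin{pmatrix}I_m&\x\\0&1\end{pmatrix},\qquad g^{(\vr)}_T=\diag(e^{r_1T},\dots,e^{r_mT},e^{-T}),\qquad g_T=g_T^{(\vm)}.
$$
If $\x\in\BA(\vr,c)$ and $T\ge0$, then every nonzero vector of $g_T^{(\vr)}\tau(\x)\Z^{m+1}$ has supremum norm at least $c$. Indeed, a shorter vector would have $0<|q|<ce^T$ and $\|qx_i\|<e^{-r_iT}\le(c/|q|)^{r_i}$. Thus bad approximability with a single constant along a segment of weights makes the orbit of $\tau(\x)\Z^{m+1}$ bounded on a two-dimensional cone of diagonal matrices.

Bounded non-closed orbits of higher rank diagonal groups were recently constructed by Huang and Shi \cite{HS} over function fields, and by Wang and Wei \cite{WW} over $\R$. The additional requirement in Schmidt's problem is that the lattice be of the form $\tau(\x)\Z^{m+1}$. This rules out the most obvious sources of examples, as we now show. Let $P^-$ be the group of matrices in $\SL_{m+1}(\R)$ which are block lower triangular with blocks of sizes $m$ and $1$. Call $\x$ {\sl recurrent\/} if for some $p\in P^-$ the lattice $\Lambda=p\tau(\x)\Z^{m+1}$ satisfies $g_{T_j}\Lambda\to\Lambda$ along a sequence $T_j\to+\infty$.

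\begin{prop}\label{prop:recurrent}
Let $\x\in\R^m$ be recurrent, and let $I$ be a nondegenerate segment of weights having $\vm$ as an endpoint. Then there is no $c>0$ such that $\x\in\BA(\vr,c)$ for all $\vr\in I$.
\end{prop}

\begin{proof}
Suppose there is such a $c$. Write $p=p_0u$, where $p_0$ is block diagonal and $u\in P^-$ has identity diagonal blocks. Then $p_0$ commutes with $g_T$, and $g_Tu^{-1}g_{-T}$ tends to the identity as $T\to+\infty$. Hence
$$
g_{T_j}\tau(\x)\Z^{m+1}\to p_0^{-1}\Lambda=u\tau(\x)\Z^{m+1}=:\Lambda'.
$$
Let $\vm+\vv$ be the other endpoint of $I$, and put $b_s=\diag(e^{sv_1},\dots,e^{sv_m},1)$. For fixed $s,T\ge0$ and large $j$, the matrix $b_sg_{T+T_j}$ equals $g^{(\vr)}_{T+T_j}$ for some $\vr\in I$. Passing to the limit, we see that $b_sg_T\Lambda'$ has no nonzero vector shorter than $c$.

Since $\vv\ne0$ and $\sum v_i=0$, there is an $i$ with $v_i<0$. The lattice $\Lambda'$ contains the vector $u\ve_i=\ve_i+\gamma\ve_{m+1}$ for some $\gamma\in\R$. Its image under $b_sg_T$ is
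$$
e^{sv_i+T/m}\ve_i+\gamma e^{-T}\ve_{m+1},
$$
which is shorter than $c$ if first $T$ and then $s$ are chosen large. This is a contradiction.
\end{proof}

In particular, for $m\ge2$ every recurrent vector satisfies Littlewood's Conjecture. By the Poincar\'e recurrence theorem, this covers the vectors attached to almost every lattice with respect to any $g_T$-invariant probability measure, whatever its entropy; compare \cite{EKL}. The proposition is modelled on a result of Badziahin, Bugeaud, Einsiedler and Kleinbock \cite{BBEK} on recurrent continued fractions in the $p$-adic Littlewood problem.

\subsection{Other coefficient fields}
In \S\S\ref{sec:places}--\ref{sec:proof} nothing is used about $\F$, and nothing about $f\in\F[[z]]$ except for \eqref{eq:gap}. That inequality, with some constant in place of $2h$, holds for any counterexample to the $t$-adic Littlewood Conjecture written in the variable $1/z$; to see this, multiply $A$ and $B$ by $z^{-\max(\deg A,\deg B)}$. Thus every such counterexample yields matrices as in Theorem \ref{thm:matrices}. See \cite{BPZ} for lower bounds on the size of the set of these series. Our results do not cover finite fields of characteristic $2$, where the $t$-adic conjecture is open.

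\subsection{Littlewood's Conjecture}
Our construction needs $m+n$ to be even, because it identifies $\F[t]^{m+n}$ with $R^2$. So it says nothing about pairs, which are the subject of the original questions of Schmidt and Littlewood. It also needs $r\le r'$: the term $\max(\deg A,\deg B)$ in \eqref{eq:gap} gives no useful bound on the other half of the line of weights.

Over $\R$, the counterparts of our triples are the vectors $(\xi,\omega\xi,\omega)$ with $\omega$ a real quadratic unit. However, the descent of \S\ref{sec:descent} runs through the infinite chain of fields $\F(z)\supset\F(z^2)\supset\F(z^4)\supset\cdots$, and a number field contains no such chain. We do not know whether any real vector is badly approximable for uncountably many weights.

\end{document}
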